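# Milnor–Moore and Poincaré–Birkhoff–Witt theorems in symmetric tensor categories of positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the monadic decomposition of the functor of primitive elements in a symmetric tensor category of characteristic $p$. Its length is $1$, meaning that restricted Lie algebras classify primitively generated Hopf algebras, exactly when the category is Frobenius exact. For a category fibring over the higher Verlinde category $\mathrm{Ver}_{p^n}$ the length is at most $n$. This gives a Milnor–Moore theorem in every finite symmetric tensor category. The bound is sharp to within one, and the length is infinite for $\mathrm{Ver}_{p^\infty}$. We also answer Etingof's PBW question negatively: for every $p$ there is a Lie algebra in $\mathrm{Ver}_{p^2}$ that embeds in no associative algebra.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A *tensor category* $\mathcal C$ is a $k$-linear abelian rigid symmetric monoidal category with objects of finite length and $\mathrm{End}(\mathbf 1)=k$. Tensor functors are exact and symmetric. Algebras and bialgebras are taken in $\mathrm{Ind}\,\mathcal C$.

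The functor $P$ of primitive elements, from bialgebras to $\mathcal B_0=\mathrm{Ind}\,\mathcal C$, has the tensor bialgebra functor $T$ as left adjoint. Following [AGM], put $(L_0,R_0)=(T,P)$. Let $\mathcal B_{m+1}$ be the category of algebras over the monad $R_mL_m$, let $R_{m+1}$ be the comparison functor, and let $L_{m+1}$ be its left adjoint. The *monadic length* $\ell(\mathcal C)$ is the least $m$ for which $L_m$ is fully faithful. All later $L_m$ are then fully faithful too. Clearly $\ell(\mathcal C)\ge1$.

The tower describes the structure carried by primitive elements. Since $\mathrm{Lie}(r)\subset kS_r$ is the kernel of the reduced coproduct, we have
$$PT(X)=\bigoplus_r(\mathrm{Lie}(r)\otimes X^{\otimes r})^{S_r}.$$
Thus $\mathcal B_1$ is the category of *restricted Lie algebras* in the sense of Fresse [F] and Benson–Pevtsova [BP], and $L_1=u$ is the restricted enveloping algebra. Each further stage adds operations that exist because of the relations imposed at earlier stages.

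### Previous results

Ardizzoni, Gómez-Torrecillas and Menini proved that the length is at most $2$ for vector spaces [AGM]; see also [AGoM]. Ardizzoni and Menini extended this bound to their "Milnor–Moore categories" [AM1]. In [AM2] they showed that the length bounds the combinatorial ranks of objects (defined in §3), and asked for a converse.

Etingof [E1] defined Lie algebras in an arbitrary tensor category. He proved the PBW theorem in $\mathrm{Ver}_p$, and more generally whenever the symmetric algebra functor preserves injections. He left open whether it always holds. It is also known in $\mathrm{Ver}_4^+$ [K], and for Weyl algebras in every tensor category with $p\neq2$ [E2].

Venkatesh described group schemes in $\mathrm{Ver}_p$ by Harish-Chandra pairs [V]. Benson and Pevtsova showed that the Lie algebra of a group scheme is restricted [BP]. Hu observed that in $\mathrm{Ver}_4^+$ the analogue of the $p$-centre involves fourth powers [H].

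The categories $\mathrm{Ver}_p\subset\mathrm{Ver}_{p^2}\subset\cdots\subset\mathrm{Ver}_{p^\infty}$ of [BEO] are the essential cases. Coulembier and Flake proved that every finite tensor category has a tensor functor to some $\mathrm{Ver}_{p^n}$ [CF, Theorem B].

### New results

**Theorem A.** *For any tensor category $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ is Frobenius exact.*
2. *$\ell(\mathcal C)=1$; that is, $\mathfrak g\to P(u(\mathfrak g))$ is an isomorphism for every restricted Lie algebra $\mathfrak g$.*
3. *Every object of $\mathcal C$ has combinatorial rank at most $1$.*

*In that case $u$ is an equivalence from restricted Lie algebras to primitively generated Hopf algebras, and $\mathrm{gr}\,u(\mathfrak g)$ is the Nichols algebra of the object $\mathfrak g$.*

**Theorem B.** *Suppose $\mathcal C$ has a tensor functor to $\mathrm{Ver}_{p^n}$.*

1. *We have $\ell(\mathcal C)\le n$, and $L_n$ is an equivalence from $\mathcal B_n$ to primitively generated Hopf algebras. Objects of finite length correspond to Hopf algebras of finite length.*
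2. *If $\mathcal C$ is finite and $n\geq 1$ is minimal, then $n-1\le\ell(\mathcal C)\le n$, with $\ell(\mathcal C)=n$ when $n\le2$. In particular this holds for $\mathcal C=\mathrm{Ver}_{p^n}$.*

*Moreover, $\ell(\mathrm{Ver}_{p^\infty})=\infty$.*

By [CF], Theorem B applies to every finite tensor category. Part 1 extends to all of them the classical correspondence between restricted Lie algebras and group schemes of height one.

**Theorem C.** *For every prime $p$ there is a Lie algebra $\mathfrak g$ of finite length in $\mathrm{Ver}_{p^2}$, in the sense of [E1], such that $\mathfrak g\to U(\mathfrak g)$ is not injective. In particular, the PBW theorem fails.*

For $n\ge3$ we do not decide whether $\ell(\mathrm{Ver}_{p^n})$ equals $n-1$ or $n$.

## 2. Hopf algebra preliminaries

The tensor product and filtered colimits in $\mathrm{Ind}\,\mathcal C$ are exact. We use "injective" and "surjective" for monic and epic. Graded bialgebras are $\mathbb N$-graded, with $\mathbf 1$ in degree zero. We write $H^+$ for the augmentation ideal and $\bar\Delta$ for the reduced coproduct.

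Graded bialgebras and primitively generated bialgebras are conilpotent, hence are Hopf algebras. We often use the standard fact that *a map of conilpotent coalgebras is injective if it is injective on primitives*.

Let $\mathrm{Sh}(X)=\bigoplus X^{\otimes r}$ be the shuffle bialgebra, and let $\nu_r=\sum_{\sigma\in S_r}\sigma$. There are commutative and cocommutative sub-bialgebras
$$N(X)\subset\Gamma(X)\subset \mathrm{Sh}(X),\qquad N^r(X)=\nu_r(X^{\otimes r}),\qquad \Gamma^r(X)=(X^{\otimes r})^{S_r}.$$
All three have primitive part $X$. The *Nichols algebra* $N(X)$ is the subalgebra generated by $X$. It commutes with tensor functors, and $N(X\oplus Y)=N(X)\otimes N(Y)$. Iterated coproducts give a canonical bialgebra map $A\to\mathrm{Sh}(A_1)$ for every graded bialgebra $A$.

The first lemma adapts the freeness argument of Milnor and Moore [MM].

**Lemma 2.1.** *Let $K\subset A$ be graded bialgebras and let $Q=A/K^+A$. The submodules $M_j=K\cdot A_{\le j}$ satisfy $M_j/M_{j-1}\cong K\otimes Q_j$. Moreover, $K$ is the subobject of $Q$-coinvariants of $A$.*

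*Proof.* Since $(K^+A)_j\subset M_{j-1}$, multiplication induces a surjection $K\otimes Q_j\to M_j/M_{j-1}$. The component $\delta_j:A\to A\otimes Q_j$ of the coproduct is $K$-linear and kills $M_{j-1}$. The composite
$$K\otimes Q_j\to M_j/M_{j-1}\xrightarrow{\delta_j}A\otimes Q_j$$
is the inclusion. So the first arrow is an isomorphism and the second is injective. It follows that $\bigcap_{j\ge1}\ker\delta_j=M_0=K$. ∎

For graded bialgebras with components of finite length, the lemma and its graded dual have two consequences.

**(2.a)** The commutative and cocommutative ones form an abelian category. Indeed, the category is additive under convolution, each injection is the kernel of its cokernel, and dually each surjection is the cokernel of its kernel. We write cokernels as $A/\!/K$.

**(2.b)** The Hilbert series, with coefficients in the Grothendieck ring, satisfy $[A]=[K][Q]$. In a finite tensor category put $h_A(t)=\sum_r\mathrm{FPdim}(A_r)t^r$. If $A$ has finite length and $A'$ is a graded sub-bialgebra or quotient bialgebra, then $h_{A'}$ divides $h_A$ in $\mathbb R[t]$.

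Now let $H$ be primitively generated. Write $\bar\Delta^{(d)}:H^+\to(H^+)^{\otimes d}$ for the iterated reduced coproduct. The coradical filtration
$$H_{(d)}=\mathbf 1\oplus\ker\bar\Delta^{(d+1)}$$
is an exhaustive bialgebra filtration. The maps $\bar\Delta^{(d)}$ embed $\mathrm{gr}\,H$ as a graded sub-bialgebra of $\mathrm{Sh}(PH)\subset\mathrm{Sh}(H^+)$.

**Lemma 2.2.** *Under this embedding, $\mathrm{gr}\,H\subset N(H^+)$.*

*Proof.* On a product of $r$ primitives, $\bar\Delta^{(d)}$ is a sum over the ordered partitions of $\{1,\dots,r\}$ into $d$ nonempty blocks. The group $S_d$ permutes these partitions freely. Summing first over orbit representatives shows that the map factors through $\nu_d$ on $(H^+)^{\otimes d}$. ∎

**Lemma 2.3.** *If $K\subset H$ is a sub-bialgebra, then $P(H)\cap K^+H=P(K)$.*

*Proof.* Give $K$ the induced filtration and consider the filtered bar complex
$$K^+\otimes K^+\otimes H\to K^+\otimes H\to H.$$
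Its associated graded complex is exact in the middle, because by Lemma 2.1 $\mathrm{gr}\,H$ is a union of iterated extensions of free $\mathrm{gr}\,K$-modules. Hence the second arrow is strict for the filtrations. In particular, $H_{(1)}\cap K^+H$ is the image of $(K^+\otimes H)_{(1)}=P(K)\otimes\mathbf 1$. ∎

## 3. A general bound for the monadic length

### The tower

Let $x\in\mathcal B_n$. Write $x_m$ for its image in $\mathcal B_m$, and $\mathfrak g=x_0$ for its underlying object. Put $H_m=L_mx_m$, and let $\eta_m:\mathfrak g\to P(H_m)$ be the unit. For $m<n$, the structure map of $x_{m+1}$ is a retraction $\mu_m:P(H_m)\to\mathfrak g$ of $\eta_m$. With $I_m=\ker\mu_m$, we have
$$H_0=T(\mathfrak g),\qquad P(H_m)=\eta_m(\mathfrak g)\oplus I_m,\qquad H_{m+1}=H_m/(I_m),\tag{3.1}$$
and $\eta_{m+1}$ is induced by $\eta_m$.

This is proved as in [AGM]. The value $L_{m+1}x_{m+1}$ is Beck's coequalizer. A bialgebra map $\zeta$ out of $H_m$ coequalizes Beck's pair exactly when $P\zeta\circ\eta_m\mu_m=P\zeta$, that is, when it kills $I_m$. An ideal generated by primitives is a biideal, so the coequalizer exists and equals $H_m/(I_m)$.

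For an object $X$, set
$$T_0(X)=T(X),\qquad T_{m+1}(X)=T_m(X)/(P(T_m(X))_{\ge2}).$$
Kharchenko's *combinatorial rank* of $X$ is the least $m$ with $T_m(X)=N(X)$. Applying (3.1) to $x=R_nN(X)$ gives $H_m=T_m(X)$. If $L_n$ is fully faithful, then $P(T_n(X))=X$, so $T_n(X)=N(X)$. Thus, as in [AM2],
$$\operatorname{rank}X\le\ell(\mathcal C).\tag{3.2}$$

### The bound

By a *subquotient* of $N(X)$ we mean a graded quotient bialgebra of a graded sub-bialgebra. Let $\mathrm{Deg}(\mathcal C)$ be the set of integers $d\ge1$ such that some subquotient of some $N(X)$ has nonzero primitives in degree $d$. It contains $1$.

Allowing ind-objects $X$ does not change this set. Indeed, a sub-bialgebra $K\subset N(X)$ is the union of the sub-bialgebras $K\cap N(X')$, where $X'\subset X$ has finite length.

**Theorem 3.1.** *If $\mathrm{Deg}(\mathcal C)$ has at most $n$ elements, then $L_n$ is an equivalence from $\mathcal B_n$ onto the full subcategory of primitively generated bialgebras.*

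*Proof.* Fix $x\in\mathcal B_n$ and use the notation of (3.1).

**Step 1: if $\eta_n$ is injective, then it is an isomorphism.**

All the $\eta_m$ are then injective. Filter $H_m$ by the images $H_{m,d}$ of the coradical filtration of $H_0$. By Lemma 2.2, $\mathrm{gr}\,H_m$ is a subquotient of $N(H_0^+)$. Define
$$d_m=\min\{d: P(H_m)\cap H_{m,d}\not\subset\eta_m(\mathfrak g)\},$$
with $d_m=\infty$ if there is no such $d$. If $d_m$ is finite, then $\mathrm{gr}\,H_m$ has nonzero primitives in degree $d_m$. So $d_m\in\mathrm{Deg}(\mathcal C)$.

Let $m<n$. If $d_m=\infty$, then $I_m=0$ and $d_{m+1}=\infty$. Suppose that $d=d_m$ is finite, and let $\pi:H_m\to H_{m+1}$ be the projection. The primitives of the coalgebra $H_{m,d-1}$ lie in $\eta_m(\mathfrak g)$, on which $\pi$ is injective. Hence $\pi$ is injective on $H_{m,d-1}$.

Let $Y\subset H_{m,d}^+$ be the preimage of $P(H_{m+1})\cap H_{m+1,d}$. Then $\bar\Delta Y$ lies in $H_{m,d-1}^{\otimes2}$ and is killed by $\pi\otimes\pi$. So $Y$ is primitive. By (3.1), $\pi Y\subset\eta_{m+1}(\mathfrak g)$. Therefore $d_{m+1}>d_m$.

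If $d_n$ were finite, then $d_0<\dots<d_n$ would be $n+1$ elements of $\mathrm{Deg}(\mathcal C)$. Thus $d_n=\infty$, as required.

**Step 2: $\eta_n$ is injective.**

Each $\mathcal B_m$ has the zero object $R_m\mathbf 1$. It is terminal because $R_m$ preserves limits. It is initial by induction, because $R_{m+1}\mathbf 1$ is the free algebra on $R_m\mathbf 1$. The forgetful functors create limits, so kernels in $\mathcal B_n$ exist and are computed on underlying objects.

Put $H=H_{n-1}$ and $I=I_{n-1}$. The structure map $\mu_{n-1}$ is a morphism $R_nH\to x$ in $\mathcal B_n$. Its kernel $z$ has underlying object $I$. The inclusion $z\to R_nH$ corresponds to a bialgebra map $f:L_nz\to H$, and the composite
$$I\to P(L_nz)\xrightarrow{Pf}P(H)$$
is the inclusion. So the unit of $z$ is injective, and Step 1 applied to $z$ gives $P(L_nz)=I$. Hence $f$ is injective. Its image $K$ is the subalgebra generated by $I$, and $P(K)=I$.

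The map $\mu_{n-1}$ is in particular a morphism in $\mathcal B_1$, so $I$ is a Lie ideal of $P(H)$. Since $H$ is primitively generated, $(I)=IH=K^+H$. Lemma 2.3 now gives $P(H)\cap(I)=I$. This meets $\eta_{n-1}(\mathfrak g)$ trivially, so $\eta_n$ is injective.

**Step 3: the essential image.**

Steps 1 and 2 show that $L_n$ is fully faithful. Its values are primitively generated by (3.1). For any bialgebra $H$, the counit $L_nR_nH\to H$ is an isomorphism on primitives, by the triangle identity. If $H$ is primitively generated, the counit is therefore both injective and surjective. ∎

## 4. Degrees of primitive elements

### Frobenius exact categories

We use the following known characterizations [C, Theorem C and §3], [CEO, §3]. The category $\mathcal C$ is Frobenius exact if and only if either of these equivalent conditions holds:

- Every short exact sequence splits after extending scalars to some nonzero commutative algebra in $\mathrm{Ind}\,\mathcal C$.
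- For every injection $y:\mathbf 1\to W$, the map $y^p:\mathbf 1\to S^pW$ is nonzero.

**Proposition 4.1.** *If $\mathcal C$ is Frobenius exact, every subquotient $A$ of a Nichols algebra equals $N(A_1)$. In particular, $\mathrm{Deg}(\mathcal C)=\{1\}$.*

*Proof.* For $Y\subset X$ in $\mathcal C$ we have
$$N^r(X)\cap Y^{\otimes r}=N^r(Y),\qquad \ker\bigl(N^r(X)\to N^r(X/Y)\bigr)=\nu_r(Y\otimes X^{\otimes (r-1)}).$$
Both equalities are immediate when $Y$ is a summand. They follow in general because extension of scalars to a nonzero commutative algebra is exact and faithful.

A graded sub-bialgebra $K\subset N(X)$ satisfies $N^r(K_1)\subset K_r\subset K_1^{\otimes r}$. So $K=N(K_1)$ by the first equality. By the second, a graded quotient $A$ of $K$ is a quotient of $N(A_1)$. This quotient map is injective on primitives, hence is an isomorphism. The case of ind-objects follows by taking unions. ∎

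### Facts about $\mathrm{Ver}_{p^n}$

Let $G=SL_2$, with simple modules $\mathsf L(i)$ and indecomposable tilting modules $\mathsf T(i)$. The defining functor $\mathrm{Tilt}\,G\to\mathrm{Ver}_{p^n}$ extends to a symmetric monoidal triangulated functor
$$F=F_n:D^b(\mathrm{Rep}\,G)\simeq K^b(\mathrm{Tilt}\,G)\longrightarrow D^b(\mathrm{Ver}_{p^n}).$$
Put $q=e^{\pi i/p^n}$. Call a $G$-module *small* if its weights are at most $p^n-2$. We use the following results of [BEO, §§3–4] and [Ne, Theorems 1 and 2].

**(V1)** $F\mathsf T(i)=0$ for $i\ge p^n-1$. The objects $F\mathsf T(i)$ with $p^{n-1}-1\le i\le p^n-2$ are the indecomposable projectives. Also $\mathrm{FPdim}\,F\mathsf T(1)=q+q^{-1}$.

**(V2)** On small modules, $F$ is an exact functor with values in $\mathrm{Ver}_{p^n}$. It kills a small simple module $\mathsf L(i)$ exactly when $i\ge(p-1)p^{n-1}$.

This is the Serre quotient description of [Ne]. To see it in terms of $F$, note that the $\mathsf T(i)$ with $p^{n-1}-1\le i\le p^n-2$ are the projective covers, among small modules, of the $\mathsf L(\lambda)$ with $\lambda<(p-1)p^{n-1}$. Since $F$ is fully faithful on small tilting modules, $\mathrm{Hom}(F\mathsf T(i),H^jFM)=\mathrm{Ext}^j_G(\mathsf T(i),M)$ for these $i$ and all small $M$.

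**(V3)** Every simple object has the form $F\mathsf L(\lambda)\otimes S$, with $\lambda<p^{n-1}$ and $S$ simple in $\mathrm{Ver}_p$. The injective hull of $F\mathsf L(\lambda)$ is $F\mathsf T(2p^{n-1}-2-\lambda)$.

**(V4)** For $n\ge2$, a tensor subcategory not contained in $\mathrm{Ver}_{p^{n-1}}$ contains the even part $\mathrm{Ver}_{p^n}^+$. In particular it contains a nonzero projective object.

### The degree bound

The next proof rests on a simple observation. A primitive in degree $d$ forces a Hilbert polynomial to vanish on a whole coset of the group of $d$-th roots of unity.

**Proposition 4.2.** *For $X\in\mathrm{Ver}_{p^n}$, the algebra $N(X)$ has finite length. Moreover,*
$$\mathrm{Deg}(\mathrm{Ver}_{p^n})\subset\{1,p,\dots,p^{n-1}\}.$$

*Proof.* First let $S=F_1\mathsf L(b)\in\mathrm{Ver}_p$, where $0\le b\le p-2$, and put $\zeta=e^{\pi i/p}$. In degrees below $p$, symmetrization is a nonzero multiple of an idempotent. So, modulo $t^p$,
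$$h_{N(S)}(t)\equiv\prod_{\kappa=-b,-b+2,\dots,b}(1-\zeta^\kappa t)^{-1}\equiv\prod_{\kappa=b+2,b+4,\dots,2p-b-2}(1-\zeta^\kappa t).\tag{4.1}$$
The second congruence holds because the product of $1-\zeta^\kappa t$ over both ranges is $1-(-1)^bt^p$.

If $b\ge1$, the last product has degree less than $p-1$, so $N^{p-1}(S)=0$. If $b=0$, then $N^p(S)=0$. In both cases $h_{N(S)}$ has degree less than $p$, so it equals the last product in (4.1).

By (V3), $X$ embeds in an object
$$X'=\bigoplus_iF(M_i)\otimes S_i,$$
where $S_i\in\mathrm{Ver}_p$ is simple and $M_i$ is tilting with weights of absolute value at most $2p^{n-1}-2$. Consider $Y=\bigoplus_i M_i\boxtimes S_i$ in the tensor category $\mathrm{Rep}\,G\boxtimes\mathrm{Ver}_p$.

By the Künneth formula, $M\boxtimes S\mapsto H^*(FM)\otimes S$ is a symmetric monoidal functor to $\mathbb Z$-graded objects of $\mathrm{Ver}_{p^n}$ with the Koszul sign rule. It sends $N(Y)$ to a graded bialgebra $\widehat N$ in that category.

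Let $\chi=\sum_j(-1)^j\mathrm{FPdim}\,H^j$. This is a ring homomorphism on the Grothendieck ring. By (V1), $\chi(FM)$ is the character of $M$ evaluated at $q$. Restricting $Y$ to the maximal torus of $G$ therefore gives
$$\sum_r\chi(\widehat N_r)t^r=\prod_i\prod_{\lambda}h_{N(S_i)}(q^\lambda t),\tag{4.2}$$
where $\lambda$ runs through the weights of $M_i$ with multiplicity. The same restriction shows that $N(Y)$, and hence $\widehat N$, has finite length.

By (4.1), the polynomial (4.2) is a product of factors $1-q^et$ with $e=\lambda+\kappa p^{n-1}$ and $2\le\kappa\le2p-2$. Thus
$$2\le e\le2p^n-2.$$
Its roots are therefore $2p^n$-th roots of unity, and **neither $1$ nor $q$ is a root**.

The degree-one part of $\widehat N$ is $X'$, in cohomological degree zero. The sub-bialgebra it generates surjects onto $N(X')$, which contains $N(X)$. So $N(X)$ has finite length, and (2.b) shows that $h_{N(X)}$ divides (4.2).

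Suppose a subquotient $A$ of $N(X)$ has nonzero primitives in degree $d$. They generate a sub-bialgebra whose Hilbert series is a nonconstant polynomial in $t^d$. By (2.b), this polynomial divides (4.2). So the roots of (4.2) contain a coset of the group $\boldsymbol\mu_d$ of complex $d$-th roots of unity.

It follows that $d\mid2p^n$. Also $p^n\nmid d$, because each of the two cosets of $\boldsymbol\mu_{p^n}$ in $\boldsymbol\mu_{2p^n}$ contains $1$ or $q$. This proves the claim for $p=2$.

For odd $p$, the antipode acts on $A_d$ by $(-1)^d$, since it does so on the commutative algebra $N(X)$ generated in degree one. It acts on primitives by $-1$. So $d$ is odd, and $d\mid p^{n-1}$. ∎

## 5. Lower bounds

We identify an injection $y:\mathbf 1\to W$ with its image. For $j\ge1$ consider the following condition.

> $(*_j)$ There is an injection $y:\mathbf 1\to W$ in $\mathcal C$ with $y^{\otimes p^j}\subset N^{p^j}(W)$.

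The $y^{\otimes a}$ span an ordinary divided power Hopf algebra $D\subset\Gamma(W)$. Let $D_i\subset D$ be the Hopf subalgebra spanned by those with $a<p^i$. Since $N(W)$ is both a subcoalgebra and a subalgebra, the inclusion in $(*_j)$ implies $D_{j+1}\subset N(W)$.

**Proposition 5.1.** *If $(*_j)$ holds, some object of $\mathcal C$ has combinatorial rank at least $\max(2,j)$.*

*Proof.* **Rank at least $j$.** Put $V=W/y$ and $A_m=\Gamma(W)/\!/D_{m+1}$. The degree-one part of $A_m$ is $V$. We work in the abelian category (2.a).

The kernel of $\Gamma(W)\to\Gamma(V)$ is $D$. Indeed, it contains $D$, and a graded subcoalgebra with degree-one part $y$ is contained in $D$. Hence the kernel of $A_m\to\Gamma(V)$ is $D/\!/D_{m+1}$. The primitives of this kernel are spanned by $y^{\otimes p^{m+1}}$.

Since $\Gamma(V)$ has no primitives of degree at least $2$, the object $P(A_m)_{\ge2}$ lies in this kernel. It therefore maps to zero in $A_{m+1}$. By induction on $m$, the identity of $V$ extends to bialgebra maps $T_m(V)\to A_m$.

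The image of $T_{j-1}(V)$ in $A_{j-1}$ is the subalgebra generated by $V$, which is also the image of $N(W)$. So it contains $y^{\otimes p^j}$. This class is nonzero in $A_{j-1}$ and zero in $\Gamma(V)$. Thus $T_{j-1}(V)\to N(V)$ is not injective, and $\operatorname{rank}V\ge j$.

**Rank at least $2$.** By the first part, we may assume that $(*_1)$ holds for $y$ and that $y^{\otimes p^2}\not\subset N(W)$. Since $D_2\subset N(W)$,
$$O=N(W)+y^{\otimes p^2}$$
is a subcoalgebra of $\mathrm{Sh}(W)$ strictly larger than $N(W)$.

We claim that $O_{\ge2}\subset(\mathrm{Sh}(W)^+)^2$. This is clear for $N(W)_{\ge2}$. The $p$-fold shuffle product $(W^{\otimes p})^{\otimes p}\to W^{\otimes p^2}$ equals $\tau\circ\nu'$. Here $\nu'$ is the sum of the permutations of the $p$ blocks, and $\tau$ is the sum of the shuffles that keep the first letters of the blocks in order. The number of terms of $\tau$ is
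$$c=\frac{(p^2)!}{(p!)^{p+1}},$$
which is prime to $p$.

Applying the map $\mathrm{id}\otimes y^{\otimes(p-1)}:W\to W^{\otimes p}$ to $(*_1)$ shows that $y^{\otimes p^2}$ lies in the image of $\nu'$. Since $\tau$ acts on $y^{\otimes p^2}$ by $c$, the claim follows.

The graded dual of $\mathrm{Sh}(W)$ is $T(W^*)$, and primitives annihilate $(\mathrm{Sh}(W)^+)^2$. So the ideal $O^\perp$ contains $P(T(W^*))_{\ge2}$. Hence $T_1(W^*)$ surjects onto the graded dual of $O$, which is strictly larger than $N(W^*)$ in degree $p^2$. Thus $\operatorname{rank}W^*\ge2$. ∎

**Lemma 5.2.** *If $\mathcal C$ is not Frobenius exact, then $(*_1)$ holds.*

*Proof.* Choose an injection $y:\mathbf 1\to W$ with $y^p=0$ in $S^pW$. Put $v=y^{\otimes p}$, and let $\sigma$ be a $p$-cycle. The transfer from $S_p$-coinvariants to $\langle\sigma\rangle$-coinvariants multiplies $v$ by $(p-1)!$. Hence $v\subset\mathrm{im}(\sigma-1)$.

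Let $M=(\sigma-1)^{-1}(v)\subset W^{\otimes p}$. On $M$, the operator $e=\sigma-1$ has square zero and image $v$. On $M^{\otimes(p-1)}$, with the diagonal action, it follows that
$$(\sigma-1)^{p-1}=(p-1)!\,e^{\otimes(p-1)}.$$
So $v^{\otimes(p-1)}$ lies in the image of $1+\sigma+\dots+\sigma^{p-1}$. It is $S_p$-invariant and $[S_p:\langle\sigma\rangle]$ is prime to $p$, so it lies in the image of $\nu_p$. Thus $y^{\otimes(p-1)}:\mathbf 1\to W^{\otimes(p-1)}$ satisfies $(*_1)$. ∎

The next argument restricts tensor powers to elementary abelian subgroups, an idea that also underlies the higher Frobenius functors of [CF].

**Proposition 5.3.** *For $n\ge2$, condition $(*_{n-1})$ holds in $\mathrm{Ver}_{p^n}$. One can take $y$ to be the unit of an algebra $X\otimes X^*$.*

*Proof.* For $1\le j\le n-1$ let
$$X_j=F_{j+1}\mathsf L(p-1)\in\mathrm{Ver}_{p^{j+1}}\subset\mathrm{Ver}_{p^n}.$$
These objects are nonzero by (V2). Put $X=\bigotimes_jX_j$, $W=X\otimes X^*$ and $r=p^{n-1}$. We show that $\mathrm{Hom}(Q,W^{\otimes r})$ is a projective $kS_r$-module for every projective object $Q$. This implies $\Gamma^r(W)=N^r(W)$, which suffices.

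By Chouinard's theorem, it is enough to prove projectivity over each nontrivial elementary abelian $p$-subgroup $E\subset S_r$. Let $g_1,\dots,g_s$ be a basis of $E$. By induction on $|E|$ and the theory of rank varieties ([B, §1.9], [CF, §2.1]), it suffices to prove freeness over $k[\alpha]/(\alpha^p)$ for
$$\alpha=\sum_i\lambda_i(g_i-1),\qquad\lambda_1,\dots,\lambda_s\text{ linearly independent over }\mathbb F_p.$$
Call an object with an $E$-action *$\alpha$-free* if $\ker\alpha=\mathrm{im}\,\alpha^{p-1}$ on it. This property is closed under extensions. We must show that $W^{\otimes r}$ is $\alpha$-free.

Choose a nontrivial $E$-orbit $\Omega\subset\{1,\dots,r\}$. It has size $p^j$ with $1\le j\le n-1$. As an $E$-object,
$$W^{\otimes r}=X_j^{\otimes\Omega}\otimes M'$$
for some $M'$. Since $E$ is a $p$-group, $M'$ has a finite filtration with trivial action on the quotients. It is therefore enough to show that $X_j^{\otimes\Omega}$ is $\alpha$-free.

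The $G$-module $M=\mathsf L(p-1)^{\otimes\Omega}$ is small for $F_{j+1}$, because $(p-1)p^j\le p^{j+1}-2$. It has a basis of weight vectors permuted by $E$. A nontrivial orbit of basis vectors spans a module $k[E/E']$ with $E'\neq E$. By the independence of the $\lambda_i$, the image of $\alpha$ in $k[E/E']$ is not in the square of the augmentation ideal. So this module is $\alpha$-free.

The fixed basis vectors are the tensor powers of the weight vectors of $\mathsf L(p-1)$. Hence the $G$-module $\ker\alpha/\mathrm{im}\,\alpha^{p-1}$ computed on $M$ has the character of the Frobenius twist $\mathsf L(p-1)^{(j)}$. It is therefore $\mathsf L((p-1)p^j)$. By (V2), $F_{j+1}$ is exact on small modules and kills this one. So $X_j^{\otimes\Omega}=F_{j+1}M$ is $\alpha$-free. ∎

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* The implication $1\Rightarrow2$ and the equivalence of categories follow from Proposition 4.1 and Theorem 3.1. The implication $2\Rightarrow3$ is (3.2). The implication $3\Rightarrow1$ follows from Lemma 5.2 and Proposition 5.1.

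For the last assertion, filter $u(\mathfrak g)=H_1$ as in Step 1 of Theorem 3.1. Its associated graded bialgebra is a subquotient of a Nichols algebra, with degree-one part $\mathfrak g$. By Proposition 4.1 it equals $N(\mathfrak g)$. This algebra is generated in degree one, so the filtration is the usual one by powers of $\mathbf 1\oplus\mathfrak g$. ∎

*Proof of Theorem B.* Let $\Phi:\mathcal C\to\mathrm{Ver}_{p^n}$ be a tensor functor. It is exact and faithful, so $\mathrm{Deg}(\mathcal C)\subset\mathrm{Deg}(\mathrm{Ver}_{p^n})$. Proposition 4.2 and Theorem 3.1 give the equivalence in part 1.

Suppose $H$ is primitively generated and $P(H)$ has finite length. The components of $\mathrm{gr}\,H\subset\mathrm{Sh}(PH)$ then have finite length. The algebra $\mathrm{gr}\,H$ is generated in degrees at most $p^{n-1}$. Otherwise its quotient by the ideal generated in degrees $1,\dots,p^{n-1}$ would have a nonzero primitive of larger degree, contradicting Lemma 2.2 and Proposition 4.2.

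So $\mathrm{gr}\,H\subset N(X)$ for some $X\subset H^+$ of finite length, and $H$ has finite length by Proposition 4.2. The converse is clear. This proves part 1.

For part 2 we may assume $n\ge2$. By minimality of $n$ and (V4), the tensor subcategory generated by the image of $\Phi$ contains a nonzero projective object of $\mathrm{Ver}_{p^n}$. Its own projective objects are therefore projective in $\mathrm{Ver}_{p^n}$. A surjective tensor functor between finite tensor categories preserves projectives [EGNO, Theorem 6.1.16]. So $\Phi$ preserves projectives, which are the same as injectives.

Let $y:\mathbf 1\to W$ be an injective hull in $\mathcal C$. Since $\Phi(W)$ is injective, $\Phi(y)$ factors through the injection of Proposition 5.3. Hence $\Phi(y)$ satisfies $(*_{n-1})$, and so does $y$. Proposition 5.1 and (3.2) give
$$\ell(\mathcal C)\ge\max(2,n-1).$$
For $\mathrm{Ver}_{p^n}$ itself this follows directly from Propositions 5.3 and 5.1. Finally, $\mathrm{Ver}_{p^\infty}$ satisfies $(*_j)$ for every $j$, so its length is infinite. ∎

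## 7. Failure of the PBW theorem

We recall the definition from [E1, §4]. An *operadic Lie algebra* is an object with a skew-symmetric bracket satisfying the Jacobi identity. Let $\mathrm{FOLie}(X)$ be the free one on $X$, and put
$$\mathcal E(X)=\ker(\mathrm{FOLie}(X)\to T(X)).$$
A *Lie algebra* is an operadic Lie algebra $\mathfrak l$ whose structure map $\beta_{\mathfrak l}:\mathrm{FOLie}(\mathfrak l)\to\mathfrak l$ kills $\mathcal E(\mathfrak l)$. Its enveloping algebra $U(\mathfrak l)$ is the quotient of $T(\mathfrak l)$ that identifies commutators with brackets. We need two closure properties.

**(7.a)** A subobject of an associative algebra that is closed under commutators is a Lie algebra [E1, Proposition 4.7].

**(7.b)** The quotient of a Lie algebra by an ideal that is a direct summand as an object is a Lie algebra. Indeed, if $\pi:\mathfrak l\to\mathfrak g$ has a section $s$, then $\beta_{\mathfrak g}=\pi\circ\beta_{\mathfrak l}\circ\mathrm{FOLie}(s)$, and $\mathrm{FOLie}(s)$ maps $\mathcal E(\mathfrak g)$ into $\mathcal E(\mathfrak l)$.

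In this section $F=F_2$, so "small" means that the weights are at most $p^2-2$. We construct two Lie algebras with a common central subobject. Its $p$-th powers vanish in the first enveloping algebra. In the second, they equal nonzero elements of the Lie algebra.

### The first Lie algebra

Let $V=kx\oplus ky$ be the standard $G$-module. Let
$$\mathfrak f=\mathfrak f_1\oplus\dots\oplus\mathfrak f_p$$
be the Lie subalgebra of $T(V)/T(V)_{>p}$ generated by $\mathfrak f_1=V$. For $i\ge2$, the weights of $\mathfrak f_i$ are at most $i-2$.

Jacobson's formula states that, for $a,b\in k$,
$$(ax+by)^p=a^px^p+b^py^p+\sum_{i=1}^{p-1}a^ib^{p-i}s_i,\tag{7.1}$$
where the $s_i$ are Lie polynomials of degree $p$. They span the submodule
$$C=\ker(\Gamma^pV\to S^pV)\cong\mathsf L(p-2)$$
of $\mathfrak f_p$. It is central in $\mathfrak f$. It is also a direct summand, since modules with weights at most $p-2$ are semisimple.

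Put $\mathfrak h=F(\mathfrak f)$ and $\mathfrak c=F(C)$. The algebra $T(V)/T(V)_{>p}$ is small, so $\mathfrak h$ is a Lie algebra by (V2) and (7.a). The module $C^{\otimes p}$ is also small. Hence $\Gamma^p\mathfrak c=F(\Gamma^pC)$, and (V2) gives
$$Z:=\mathrm{im}(\Gamma^p\mathfrak c\to S^p\mathfrak c)=F(C^{(1)})=F\mathsf L(p(p-2))\ne0.\tag{7.2}$$

**Proposition 7.1.** *The multiplication map $\Gamma^p\mathfrak c\to U(\mathfrak h)$ is zero.*

*Proof.* Put $r=p^2$, and grade $T(\mathfrak f)$ by placing $\mathfrak f_i$ in degree $i$. Let $M$ be the kernel of the map $T(\mathfrak f)_r\to S^rV$ that kills $\mathfrak f_{\ge2}$. The module $M$ is small, because the weight spaces of weights $\pm r$ map isomorphically to those of $S^rV$.

The defining relations of $U(\mathfrak f)$ are parametrized by
$$R=\Lambda^2V\oplus\bigoplus_{(i,j)\ne(1,1)}\mathfrak f_i\otimes\mathfrak f_j.$$
In degree $r$ they give a map of small modules
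$$\rho:(T(\mathfrak f)\otimes R\otimes T(\mathfrak f))_r\to M.$$
Its cokernel $\overline M$ is a submodule of $U(\mathfrak f)_r$.

The natural map $F(M)\to T(\mathfrak h)_r\to U(\mathfrak h)$ kills the image of $F(\rho)$. For the summand $\Lambda^2V$, this uses the surjectivity of $F(V\otimes V)\to F(\Lambda^2V)$, which holds by (V2). Exactness on small modules now gives a map
$$\theta:F(\overline M)\to U(\mathfrak h).$$

Let $J=\ker(\Gamma^rV\to S^rV)\subset M$. It is spanned by the coefficients of $a^ib^{r-i}$, for $0<i<r$, in $(ax+by)^{\otimes r}$. The inclusion $J\to V^{\otimes r}$ factors through
$$\Gamma^{r-1}V\otimes V=\mathsf T(p^2-1)\otimes V,$$
since $\Gamma^{p^2-1}V$ is the second Steinberg module. By (V1), $F$ kills this module. So the composite $F(J)\to F(\overline M)\xrightarrow{\theta}U(\mathfrak h)$ is zero.

We now compute the image of $J$ in the ordinary enveloping algebra $U(\mathfrak f)$. The elements $x^p$ and $y^p$ are central there, because $\mathrm{ad}(x)^p=\mathrm{ad}(y)^p=0$ on $\mathfrak f$. The $s_i$ are central too. Raising (7.1) to the $p$-th power gives
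$$(ax+by)^{p^2}=a^{p^2}x^{p^2}+b^{p^2}y^{p^2}+\sum_{i=1}^{p-1}a^{pi}b^{p(p-i)}s_i^p.$$
Thus the image of $J$ in $\overline M$ is the span of the $s_i^p$. This is also the image of $\Gamma^pC\subset\mathfrak f_p^{\otimes p}\subset M$.

By exactness, $F(J)$ and $F(\Gamma^pC)=\Gamma^p\mathfrak c$ have the same image in $F(\overline M)$. We showed that $\theta$ kills this image. ∎

This already contradicts PBW. Since $\mathfrak c$ is a summand of $\mathfrak h$, the object $Z$ is a nonzero subobject of $S^p\mathfrak h$, and it maps to zero in $\mathrm{gr}\,U(\mathfrak h)$. For $p=2$, $\mathfrak h=F(V)\oplus\mathbf 1$ is the Heisenberg algebra in $\mathrm{Ver}_4$, and its central generator has square zero in $U(\mathfrak h)$.

### The second Lie algebra

By Proposition 5.3, there is an associative algebra $W\in\mathrm{Ver}_{p^2}$ whose unit $1_W$ is injective and satisfies $1_W^{\otimes p}\subset\nu_p(W^{\otimes p})$. Let $\mathfrak a$ be the associative algebra
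$$W\otimes\bigl(S(\mathfrak c)/S^{>p}(\mathfrak c)\bigr),$$
regarded as a Lie algebra. Using $1_W$, we view $\mathfrak c$ and $Z$ as central subobjects of $\mathfrak a$.

**Lemma 7.2.** *In $U(\mathfrak a)$, the image of $\Gamma^p\mathfrak c$ under multiplication equals the image of $Z\subset\mathfrak a$.*

*Proof.* The operator $\nu_p$ acts on $W^{\otimes p}\otimes\Gamma^p\mathfrak c$ as $\nu_p\otimes\mathrm{id}$. Hence $\Gamma^p\mathfrak c\subset\nu_p(\mathfrak a^{\otimes p})$.

In characteristic $p$, the multilinear expression $\sum_{\sigma\in S_p} x_{\sigma(1)}\cdots x_{\sigma(p)}$ is a Lie polynomial. This follows by applying Jacobson's formula to $(x_1+\dots+x_p)^p$. Therefore the image of $\Gamma^p\mathfrak c$ in $U(\mathfrak a)$ lies in the image of $\mathfrak a$.

The associative product of $\mathfrak a$ defines an algebra map $U(\mathfrak a)\to\mathfrak a$ that retracts $\mathfrak a\to U(\mathfrak a)$. It sends the image of $\Gamma^p\mathfrak c$ onto $Z$. The lemma follows. ∎

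### Proof of Theorem C

Form the central product
$$\mathfrak g=(\mathfrak h\oplus\mathfrak a)/\mathfrak c,$$
where $\mathfrak c$ is embedded antidiagonally. The sum $\mathfrak h\oplus\mathfrak a$ is a Lie algebra by (7.a). The antidiagonal copy of $\mathfrak c$ is a direct summand, because $\mathfrak c\to\mathfrak h$ splits. By (7.b), $\mathfrak g$ is a Lie algebra, and it has finite length.

The map $\mathfrak a\to\mathfrak g$ is injective, so $Z$ is a nonzero subobject of $\mathfrak g$ by (7.2). By Lemma 7.2, its image in $U(\mathfrak g)$ equals the image of $\Gamma^p\mathfrak c$. The two copies of $\mathfrak c$ agree in $\mathfrak g$, so the map $\Gamma^p\mathfrak c\to U(\mathfrak g)$ also factors through $U(\mathfrak h)$. It is zero by Proposition 7.1. Thus
$$0\ne Z\subset\ker(\mathfrak g\to U(\mathfrak g)).\qquad∎$$

## References

[AGM] A. Ardizzoni, J. Gómez-Torrecillas, C. Menini, *Monadic decompositions and classical Lie theory*, arXiv:1203.2881.

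[AGoM] A. Ardizzoni, I. Goyvaerts, C. Menini, *Restricted Lie algebras via monadic decomposition*, arXiv:1510.02587.

[AM1] A. Ardizzoni, C. Menini, *Milnor–Moore categories and monadic decomposition*, arXiv:1401.2037.

[AM2] A. Ardizzoni, C. Menini, *Monadic vs adjoint decomposition*, arXiv:1911.11527.

[B] D. Benson, *Representations of elementary abelian p-groups and vector bundles*, Cambridge University Press, 2017.

[BEO] D. Benson, P. Etingof, V. Ostrik, *New incompressible symmetric tensor categories in positive characteristic*, Duke Math. J. 172 (2023); arXiv:2003.10499.

[BP] D. Benson, J. Pevtsova, *Group schemes and their Lie algebras over a symmetric tensor category*, arXiv:2507.02031.

[C] K. Coulembier, *Tannakian categories in positive characteristic*, Duke Math. J. 169 (2020); arXiv:1812.02452.

[CEO] K. Coulembier, P. Etingof, V. Ostrik, *On Frobenius exact symmetric tensor categories*, Ann. of Math. 197 (2023); arXiv:2107.02372.

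[CF] K. Coulembier, J. Flake, *The Benson–Etingof–Ostrik conjecture for finite tensor categories*, arXiv:2610.04096.

[E1] P. Etingof, *Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic*, Adv. Math. 327 (2018); arXiv:1603.08133.

[E2] P. Etingof, *Clifford and Weyl algebras in symmetric tensor categories*, arXiv:2607.16910.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor categories*, American Mathematical Society, 2015.

[F] B. Fresse, *On the homotopy of simplicial algebras over an operad*, Trans. Amer. Math. Soc. 352 (2000).

[H] S. Hu, *Lie algebras in $\mathrm{Ver}_4^+$*, arXiv:2504.01146.

[K] A. Kaufer, *Superalgebra in characteristic 2*, preprint, 2018.

[MM] J. Milnor, J. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965).

[Ne] J. Newton, *Higher Verlinde categories of reductive groups*, arXiv:2601.11084.

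[V] S. Venkatesh, *Harish-Chandra pairs in the Verlinde category in positive characteristic*, arXiv:1909.11240.
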